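\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{\sc theorem}[section]
\newtheorem{lemma}[thm]{\sc lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\dA}{\mathsf{d}\mathcal{A}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tor}{\mathrm{Tor}}

\begin{document}

\title[Twisted homology of quantum $SL(2)$]
{Twisted homology of quantum $SL(2)$\\ from a plane and a hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hadfield and Kr\"ahmer on the
twisted periodic cyclic homology of $\CC_q[SL(2)]$, including their
description of the generators. The twisted Hochschild complex is reduced
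to a mapping cone built from differential forms on a plane and on a
hyperbola, and the answer is read off there. We also construct an explicit
twisted cyclic 3-cocycle dual to the fundamental class.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short computation of the twisted
periodic cyclic homology of $\A=\CC_q[SL(2)]$, where $q\in\CC^\times$ is
not a root of unity. Twisted cyclic homology goes back to Kustermans,
Murphy and Tuset \cite{kmt}. It depends on an automorphism $\sigma$ and
comes with Connes' spectral sequence
\begin{equation}\label{css}
 E^1_{ij}=H_{j-i}(\A,{}_\sigma\A)\Rightarrow HC^\sigma_{i+j}(\A).
\end{equation}
We consider the automorphisms that act on the standard generators by
$$
 \sigma_\lambda:\ a,b,c,d\mapsto\lambda a,b,c,\lambda^{-1}d,
 \qquad \lambda=q^{-N},\quad N\in\ZZ .
$$

Hadfield and Kr\"ahmer \cite{hk1,hk2} settled this case in two steps.
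They first found bases of all the Hochschild homology groups, with the
help of a Koszul resolution. They then evaluated Connes' operator on these
bases, and recognised the resulting cycles through cap products with
twisted derivations. We replace both steps by one structural result. Let
$\Omega$ and $\Omega_Z$ be the algebraic de Rham complexes of the
$(b,c)$-plane and of the hyperbola $Z=\{bc=-q\}$, and let $\theta$ be the
dilation of the plane by $q$. Then the relevant summand of the twisted
Hochschild complex, together with Connes' operator, is quasi-isomorphic to
the cone of
\begin{equation}\label{kappa}
 \kappa:\Omega\rightarrow\Omega\oplus\Omega_Z,\qquad
 \omega\mapsto\bigl((1-\lambda\theta)\omega,\ \omega|_Z\bigr).
\end{equation}
To prove this we regard Hochschild chains as closed walks on $\ZZ$ and show
that walks on two adjacent vertices suffice.

To state the main theorem, recall the Poincar\'e duality \cite{cr}
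\begin{equation}\label{pd}
 H^n(\A,\A)\simeq H_{3-n}(\A,{}_{\sigma_{q^{-2}}}\A).
\end{equation}
The fundamental class $\dA\in H_3(\A,{}_{\sigma_{q^{-2}}}\A)$ is the image
of $1$. For Theorem~\ref{main} we only need to know that it is nonzero.
Let $\partial_H^-$ be the derivation $a,b,c,d\mapsto-a,-b,c,d$.

\begin{thm}[{\cite[Theorem 1.1]{hk2}}]\label{main}
For $\sigma=\sigma_{q^{-N}}$, $N\in\ZZ$, the spaces
$$
 HP^\sigma_{\mathrm{even}}(\A)=HC^\sigma_4(\A),\qquad
 HP^\sigma_{\mathrm{odd}}(\A)=HC^\sigma_3(\A)
$$
are one-dimensional. Their generators are represented in \eqref{css} by
the following Hochschild classes, respectively:
\begin{enumerate}
\item $[1]$ and $[b\otimes c]$, if $N\notin\{2,4,6,\ldots\}$;
\item $b^rc^r(\dA\smallfrown[\partial_H^-])$ and $b^rc^r\dA$, if
 $N=2r+2$, $r\ge0$.
\end{enumerate}
\end{thm}

The proof occupies Sections~\ref{hh} and~\ref{hc}. It uses neither the
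bases found in \cite{hk1} nor any lemma of \cite{hk2}. The main external
input is the Hochschild-Kostant-Rosenberg theorem. In the untwisted case
$N=0$, first studied in \cite{mnw}, we also use Goodwillie's theorem on
derivations and the vanishing of Hochschild homology above degree 3.

By duality, Theorem~\ref{main} implies that some twisted cyclic 3-cocycle
takes the value 1 on $\dA$. The second theorem of \cite{hk2} proposes a
formula for one, but the cochain printed in the arXiv text is not cyclic
(Section~\ref{printed}). In Section~\ref{coh}, which is not needed for
Theorem~\ref{main}, we supply a replacement:

\begin{thm}\label{second}
The cochain $\xi$ defined in \eqref{xi} is a $\sigma_{q^{-2}}$-twisted
cyclic 3-cocycle on $\A$, and $\xi(\dA)=1$.
\end{thm}

The ideas that we combine are known. We treat $\A$ as a generalised Weyl
algebra in the sense of Bavula \cite{bavula}. The Hochschild homology of
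such algebras has been studied through resolutions \cite{fss,ssv} and
through comparison with a crossed product \cite{kaygun}. Passing to walks
amounts to passing to the covering of a graded algebra \cite{cm}, whose
homology is related to that of the algebra in \cite{cire}.
Lemma~\ref{vertex} is an instance of Keller's localisation theorem
\cite{keller} for a stratifying ideal (see also \cite{han}), and we prove
it directly. Finally, \eqref{kappa} is a twisted, chain-level analogue of
Pimsner's exact sequence \cite{pimsner}; compare \cite{gg} for periodic
cyclic homology.

\section{Hochschild homology}\label{hh}

\subsection{Background}
General references for this subsection are \cite{loday} and, for $\A$ and
the twisted complex, \cite[Sections 2 and 3]{hk1}.

\subsubsection{Quantum $SL(2)$}
Put $R=\CC[b,c]$ and $z=bc$, and let $\theta$ be the automorphism
$b,c\mapsto qb,qc$ of $R$. The algebra $\A$ is generated over $R$ by $a,d$,
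subject to
$$
 ag=\theta(g)a,\quad gd=d\theta(g)\quad(g\in R),\qquad
 ad=1+qz,\quad da=1+q^{-1}z .
$$
It has two gradings. The \emph{height} $|\cdot|$ takes the values
$1,0,0,-1$ on $a,b,c,d$, and the \emph{weight} takes the values $0,1,-1,0$.
By the standard monomial basis, the components of height $\pm m$, $m\ge0$,
are $\A_m=Ra^m$ and $\A_{-m}=d^mR$, and are free of rank one over $R$ on
either side. Thus $\A$ embeds into the skew Laurent ring
$\A[a^{-1}]=\bigoplus_{m\in\ZZ}Ra^m$. We write $\OO=R/(da)=\CC[c,c^{-1}]$
for the coordinate ring of $Z$.

\subsubsection{The twisted complex}
Let $\sigma=\sigma_\lambda$, so $\sigma(x)=\lambda^{|x|}x$. The homology
$H_\bullet(\A,{}_\sigma\A)$ is that of $C_n=\A^{\otimes n+1}$ with boundary
\begin{align*}
 \bb(x_0\otimes\cdots\otimes x_n)
 &=\sum_{i=0}^{n-1}(-1)^i x_0\otimes\cdots\otimes x_ix_{i+1}
   \otimes\cdots\otimes x_n\\
 &\quad+(-1)^n\sigma(x_n)x_0\otimes x_1\otimes\cdots\otimes x_{n-1}.
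\end{align*}
The cyclic operator is
$$
 \ttt(x_0\otimes\cdots\otimes x_n)
 =(-1)^n\sigma(x_n)\otimes x_0\otimes\cdots\otimes x_{n-1},
$$
and Connes' operator $\BB$ satisfies $\bb\BB+\BB\bb=1-\ttt^{n+1}$ on $C_n$.
By definition, $HC^\sigma_\bullet(\A)$ is the cyclic homology of the cyclic
vector space $C/\mathrm{im}(1-\ttt^{n+1})$.

Decompose $C=\bigoplus_mC^{(m)}$ by total height. On $C^{(m)}$ we have
$\ttt^{n+1}=\lambda^m$, so $C^{(0)}$ is a cyclic vector space. If $N\ne0$,
then $\lambda^m\ne1$ for all $m\neq0$. These $C^{(m)}$ are then acyclic and
vanish in the quotient, so
\begin{equation}\label{zero}
 H_\bullet(\A,{}_\sigma\A)=H_\bullet(C^{(0)}),\qquad
 HC^\sigma_\bullet(\A)=HC_\bullet(C^{(0)})\qquad(N\neq0).
\end{equation}

\subsubsection{Mixed complexes}
A mixed complex is a nonnegatively graded vector space with anticommuting
differentials $\bb,\BB$ of degrees $-1,+1$. A morphism is a
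quasi-isomorphism if it is one for $\bb$. It then induces isomorphisms on
cyclic homology and on Connes' spectral sequence from $E^1$ on. The cone
of $f:X\rightarrow Y$ is $Y_n\oplus X_{n-1}$ in degree $n$, with
$$
 \bb(y;x)=(\bb y+f(x);-\bb x),\qquad \BB(y;x)=(\BB y;-\BB x).
$$
We regard $\Omega$ and $\Omega_Z$ as mixed complexes with $\bb=0$ and
$\BB=\dd$. Let $C(R)$ and $C(\OO)$ be the usual cyclic vector spaces of $R$
and $\OO$. By the Hochschild-Kostant-Rosenberg theorem
\cite[Section 3.4]{loday},
$$
 \mu(g_0\otimes\cdots\otimes g_n)
 =\tfrac1{n!}\,g_0\,\dd g_1\wedge\cdots\wedge\dd g_n
$$
defines quasi-isomorphisms $C(R)\rightarrow\Omega$ and
$C(\OO)\rightarrow\Omega_Z$.

\subsection{Results}

\subsubsection{Chains as closed walks}
For $k\ge0$ consider the algebra of matrices
$$
 \Lambda_k=\{(x_{ij})_{0\le i,j\le k}\,:\,x_{ij}\in\A_{j-i}\},
$$
with diagonal matrix units $e_0,\ldots,e_k$. These span a separable
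subalgebra, so for any bimodule $M$ the homology $H_\bullet(\Lambda_k,M)$
is computed by the relative Hochschild complex \cite[Section 1.2]{loday}
$$
 L_n(\Lambda_k,M)=\bigoplus_{i_0,\ldots,i_n}
 e_{i_0}Me_{i_1}\otimes e_{i_1}\Lambda_ke_{i_2}\otimes\cdots\otimes
 e_{i_n}\Lambda_ke_{i_0}.
$$
Put $P_k=L(\Lambda_k,\Lambda_k)$. This is a cyclic vector space, and
$C(R)=P_0\subset P_1\subset\cdots$.

Concretely, a tensor $x=x_0\otimes\cdots\otimes x_n\in C^{(0)}$ with
homogeneous factors and a starting point $i\in\ZZ$ determine a closed walk
$i_0=i$, $i_{j+1}=i_j+|x_j|$. The space $P_k$ is spanned by those pairs
$(i;x)$ whose walk stays in $\{0,\ldots,k\}$. Define
\begin{align*}
 \tau&:P_{k-1}\rightarrow P_k,&(i;x)&\mapsto(i+1;x),\\
 \tr&:P_k\rightarrow C^{(0)},&(i;x)&\mapsto\lambda^{-i}x .
\end{align*}
Both are maps of cyclic vector spaces. For $\tr$, note that moving $x_n$
to the front changes the starting point to $i-|x_n|$, which produces the
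factor $\lambda^{|x_n|}$ required by the twist. The images $F_k=\tr(P_k)$
form an exhaustive filtration of $C^{(0)}$, and for $k\ge1$
\begin{equation}\label{ses}
 0\longrightarrow P_{k-1}\xrightarrow{\ 1-\lambda\tau\ }P_k
 \xrightarrow{\ \tr\ }F_k\longrightarrow0
\end{equation}
is exact. Indeed, fix the heights $|x_0|,\ldots,|x_n|$. The admissible
starting points for $P_k$ form an interval, and those for $P_{k-1}$ are
obtained by deleting the last one. So \eqref{ses} is a direct sum of copies
of sequences of the form
$$
 0\rightarrow\CC[\tau]_{<l}\xrightarrow{\ 1-\lambda\tau\ }
 \CC[\tau]_{\le l}\xrightarrow{\ \tau=\lambda^{-1}\ }\CC\rightarrow0,
$$
where the subscripts bound the degree.

\subsubsection{Adding one vertex}
For $k\ge1$, reducing the $(k,k)$-entry modulo $da$ is an algebra map
$\Lambda_k\rightarrow\OO$. It induces a map of cyclic vector spaces
$\pi_k:P_k\rightarrow C(\OO)$ which kills every walk that visits a vertex
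other than $k$.

\begin{lemma}\label{vertex}
For $k\ge1$, the map $\pi_k:P_k/P_{k-1}\rightarrow C(\OO)$ is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_k$, $e=1-e_k$, $\Gamma=e\Lambda e=\Lambda_{k-1}$ and
$J=\Lambda e\Lambda$. Multiplying entries by $d$ on the left, respectively
by $a$ on the right, gives isomorphisms of $\Gamma$-modules
$$
 e_{k-1}\Gamma\simeq e_k\Lambda e,\qquad
 \Gamma e_{k-1}\simeq e\Lambda e_k .
$$
Hence $\Lambda e=\Gamma\oplus e_k\Lambda e$ and
$e\Lambda=\Gamma\oplus e\Lambda e_k$ are projective over $\Gamma$. The
product map $\Lambda e\otimes_\Gamma e\Lambda\rightarrow\Lambda$ is
bijective on three of the four resulting blocks. On the fourth it is the
injection $R\rightarrow R$, $g\mapsto dga=da\,\theta^{-1}(g)$. Therefore
$$
 J\simeq\Lambda e\otimes_\Gamma e\Lambda,\qquad\Lambda/J=\OO,
$$
and $J=J^2$ is a projective left $\Lambda$-module.

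For a $\Gamma$-bimodule $M$ and an $\OO$-bimodule $M'$, consider the
natural maps of Hochschild complexes
\begin{equation}\label{two}
 L(\Gamma,M)\rightarrow
 L(\Lambda,\Lambda e\otimes_\Gamma M\otimes_\Gamma e\Lambda),\qquad
 L(\Lambda,M')\rightarrow C(\OO,M').
\end{equation}
We claim that both are quasi-isomorphisms. All four complexes are exact
functors of the bimodule and commute with direct sums. After taking free
resolutions we may thus assume $M=\Gamma\otimes\Gamma$ and
$M'=\OO\otimes\OO$. As $H_\bullet(\Lambda,X\otimes Y)=
\Tor^\Lambda_\bullet(Y,X)$ for a left module $X$ and a right module $Y$,
the maps on homology are then
$$
 \Tor^\Gamma_\bullet(\Gamma,\Gamma)\rightarrow
 \Tor^\Lambda_\bullet(e\Lambda,\Lambda e),\qquad
 \Tor^\Lambda_\bullet(\OO,\OO)\rightarrow\Tor^\OO_\bullet(\OO,\OO).
$$
In degree 0 they are the identities of $\Gamma$ and $\OO$. In positive
degrees all four groups vanish. For $\Tor^\Lambda_\bullet(\OO,\OO)$ this
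holds because $J\rightarrow\Lambda$ is a projective resolution of $\OO$ and
$\OO\otimes_\Lambda J=J/J^2=0$. This proves the claim.

Taking $M=\Gamma$ and $M'=\OO$ in \eqref{two} shows that both arrows in
$$
 P_k/P_{k-1}\rightarrow P_k/L(\Lambda,J)=L(\Lambda,\OO)\rightarrow C(\OO)
$$
are quasi-isomorphisms, and their composite is $\pi_k$.
\end{proof}

\subsubsection{The de Rham model}
Let $K$ be the cone of \eqref{kappa}. Thus
$K_n=\Omega^n\oplus\Omega^n_Z\oplus\Omega^{n-1}$, which vanishes for $n>3$,
and
$$
 \bb(\alpha,\beta;\omega)=((1-\lambda\theta)\omega,\omega|_Z;0),\qquad
 \BB(\alpha,\beta;\omega)=(\dd\alpha,\dd\beta;-\dd\omega).
$$

\begin{thm}\label{model}
The mixed complexes $C^{(0)}$ and $K$ are connected by weight-preserving
quasi-isomorphisms. In homology,
\begin{enumerate}
\item a cycle $y\in C(R)\subset C^{(0)}$ corresponds to $(\mu(y),0;0)$;
\item the map $\rho:H_n(C^{(0)})\rightarrow\Omega^{n-1}$,
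 $(\alpha,\beta;\omega)\mapsto\omega$, is up to sign the connecting
 homomorphism $H_n(F_1)\rightarrow H_{n-1}(P_0)$ of \eqref{ses}.
\end{enumerate}
\end{thm}

\begin{proof}
For $k\ge2$, comparing \eqref{ses} for $k-1$ and $k$ gives an exact
sequence
$$
 0\rightarrow P_{k-1}/P_{k-2}\xrightarrow{\ -\lambda\tau\ }P_k/P_{k-1}
 \rightarrow F_k/F_{k-1}\rightarrow0 .
$$
Since $\pi_k\tau=\pi_{k-1}$, Lemma~\ref{vertex} shows that $F_k/F_{k-1}$ is
acyclic. So $F_1\subset C^{(0)}$ is a quasi-isomorphism. By \eqref{ses},
$\tr$ induces a quasi-isomorphism from the cone of
$1-\lambda\tau:P_0\rightarrow P_1$ to $F_1$.

Replacing each matrix entry $x_{ij}$ by $a^ix_{ij}a^{-j}\in R$ respects
products and units, and so defines a map of cyclic vector spaces
$\phi:P_1\rightarrow C(R)$. On $P_0$ we have $\phi=1$ and
$\phi\tau=\theta$. The map
$$
 (\mu\phi,-\lambda^{-1}\mu\pi_1):P_1\rightarrow\Omega\oplus\Omega_Z
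$$
restricts to the quasi-isomorphism $\mu:P_0\rightarrow\Omega$. By
Lemma~\ref{vertex} it also induces a quasi-isomorphism
$P_1/P_0\rightarrow\Omega_Z$, so it is one itself. Its composite with
$1-\lambda\tau$ is $\kappa\mu$. Hence it induces a quasi-isomorphism from
the cone of $1-\lambda\tau$ to $K$. All these maps preserve weights, and
(1) and (2) hold by construction.
\end{proof}

\subsubsection{The fundamental class}
The two operations that occur in Theorem~\ref{main} act on chains by
\begin{align*}
 z(x_0\otimes\cdots\otimes x_n)&=zx_0\otimes x_1\otimes\cdots\otimes x_n,\\
 (x_0\otimes\cdots\otimes x_n)\smallfrown\partial_H^-
 &=x_0\partial_H^-(x_1)\otimes x_2\otimes\cdots\otimes x_n .
\end{align*}
The first changes the twist from $\lambda$ to $q^{-2}\lambda$. Both preserve
height and weight.

\begin{lemma}\label{fund}
The space $H_3(\A,{}_{\sigma_{q^{-2}}}\A)$ is one-dimensional and of weight
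zero. There is a constant $\gamma\neq0$ such that for all $r\ge0$
$$
 \rho(z^r\dA)=\gamma z^r\,\dd b\wedge\dd c,\qquad
 \rho\bigl(z^r(\dA\smallfrown[\partial_H^-])\bigr)=\pm\gamma z^r\,\dd z .
$$
\end{lemma}

\begin{proof}
By \eqref{zero} and Theorem~\ref{model}, $\rho$ identifies this space with
the kernel of $1-q^{-2}\theta$ on $\Omega^2$, which is
$\CC\,\dd b\wedge\dd c$. So $\rho(\dA)=\gamma\,\dd b\wedge\dd c$ with
$\gamma\ne0$.

Both operations lift to \eqref{ses}. The cap product lifts by
$(i;x)\mapsto(i;x\smallfrown\partial_H^-)$, which anticommutes with $\bb$
and commutes with $\tau$ and $\tr$. Multiplication by $z$ lifts by
$(i;x)\mapsto q^{-2i}(i;zx)$. This is multiplication by the central element
$\sum_iq^{-2i}ze_i$ of $\Lambda_k$, hence a chain map, and it sends the
sequence \eqref{ses} for $\lambda$ to that for $q^{-2}\lambda$. By
naturality of the connecting homomorphism, $\rho$ intertwines the two
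operations, up to sign for the cap product, with the same operations on
$P_0=C(R)$. There $\dd b\wedge\dd c$ is the class of
$1\otimes(b\otimes c-c\otimes b)$. Its cap product with $\partial_H^-$ is
$-b\otimes c-c\otimes b$, whose class is $-\dd z$.
\end{proof}

\section{Cyclic homology}\label{hc}

\subsection{Background}
We use three standard facts about cyclic homology \cite{loday}.

\subsubsection{Periodicity}\label{per}
If $H_n(X)=0$ for $n>3$, then Connes' exact sequence shows that
$S:HC_{n+2}(X)\rightarrow HC_n(X)$ is bijective for $n\ge3$. Consequently
$HP_{\mathrm{even}}(X)=HC_4(X)$ and $HP_{\mathrm{odd}}(X)=HC_3(X)$.

\subsubsection{Exact rows}\label{rows}
If $(X,\BB)$ is exact, then taking the homology of the rows of the
$(\bb,\BB)$-bicomplex gives $HC_n(X)=H_n(X/\BB X,\bb)$. If in addition
$X_{n+1}=0$, then $X_n=\BB X_{n-1}$, so $HC_n(X)=0$.

\subsubsection{Derivations}\label{good}
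A derivation of an algebra acts on its untwisted cyclic homology by the
Leibniz rule. By Goodwillie's theorem, this action vanishes on the image of
$S$; see \cite{goodwillie} or \cite[Section 4.1]{loday}.

\subsection{Results}
We now prove Theorem~\ref{main}.

\subsubsection{Reduction to height and weight zero}
We have $H_n(\A,{}_\sigma\A)=0$ for $n>3$. For $N\ne0$ this follows from
\eqref{zero} and Theorem~\ref{model}. For $N=0$ it holds because $\A$ has
Hochschild dimension 3 \cite{cr}. By Section~\ref{per}, it remains to
describe $HC_3^\sigma(\A)$ and $HC_4^\sigma(\A)$.

Only $C^{(0)}$ contributes to these groups. For $N\neq0$ this is
\eqref{zero}. For $N=0$, the derivation $x\mapsto|x|x$ acts on $C^{(m)}$ as
multiplication by $m$, so $HC_n(C^{(m)})=0$ for $m\ne0$ and $n\ge3$ by
Sections~\ref{per} and~\ref{good}. We may therefore work with $K$.

The weight is the eigenvalue of the Lie derivative along
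$b\partial_b-c\partial_c$, a vector field tangent to $Z$. By Cartan's
formula, $(K,\BB)$ is exact in each nonzero weight. By Section~\ref{rows},
only the summand $K'$ of weight zero contributes to $HC_n$ for $n\ge3$.

The weight zero part of $\Omega_Z$ is $U=\CC1\oplus\CC\,\dd c/c$. That of
$\Omega$ is $\bigoplus_{m\ge0}W_m$, where $W_0=\CC$, and for $m\ge1$ the
subcomplex $W_m$ has the basis
\begin{equation}\label{basis}
 z^m,\qquad z^{m-1}b\,\dd c,\qquad z^{m-1}\dd z,\qquad
 z^{m-1}\dd b\wedge\dd c .
\end{equation}
For $m\ge1$ the complex $(W_m,\dd)$ is exact, and restriction to $Z$ sends
\eqref{basis} to
\begin{equation}\label{res}
 (-q)^m,\qquad(-q)^m\,\dd c/c,\qquad0,\qquad0 .
\end{equation}
On $W_m$ the operator $1-\lambda\theta$ is the scalar $1-q^{2m-N}$, which
vanishes only for $2m=N$.

Let $K(m)\subset K'$ be the cone of $\kappa:W_m\rightarrow W_m\oplus U$.
Then $K'/K(m)$ is the cone of $1-\lambda\theta$ on
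$\bigoplus_{l\ne m}W_l$. So $K(m)\subset K'$ is a quasi-isomorphism
provided that $2l\ne N$ for all $l\ge0$ with $l\ne m$.

\subsubsection{The case $N\notin\{2,4,6,\ldots\}$}
Take $m=0$. Then $K(0)$ is the cone of $\CC\rightarrow\CC\oplus U$,
$1\mapsto(1-\lambda,1)$. Its homology has the basis
$$
 (1,0;0),\qquad(0,\dd c/c;0)
$$
in degrees 0 and 1. Both elements are killed by $\BB$, so they span a
quasi-isomorphic mixed subcomplex with zero differentials. Hence they
represent bases of $HC_4$ and $HC_3$, respectively. By
Theorem~\ref{model}(1), the first is $[1]$. The second is a nonzero
multiple of $[b\otimes c]=[(b\,\dd c,0;0)]$, because $N\neq2$ and
$$
 \bb(0,0;b\,\dd c)=\bigl((1-q^{2-N})\,b\,\dd c,\ -q\,\dd c/c;\ 0\bigr).
$$

\subsubsection{The case $N=2r+2$, $r\ge0$}
Take $m=r+1$. Now $1-\lambda\theta$ vanishes on $W_m$, so $K(m)$ is the
direct sum of $W_m$ and the cone of the restriction $W_m\rightarrow U$. By
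\eqref{res}, this restriction is surjective, with kernel
$$
 V=\CC\,z^r\dd z\oplus\CC\,z^r\dd b\wedge\dd c .
$$
Thus the inclusion
$$
 W_m\oplus V[1]=\{(\alpha,0;\omega):\alpha\in W_m,\ \omega\in V\}\subset K'
$$
is a quasi-isomorphism, where $V[1]$ lies in degrees 2 and 3. On this
subcomplex $\bb=0$, and $\rho$ is the projection onto $V$. The operator
$\BB$ is exact on $W_m$ and zero on $V[1]$.

It follows that Connes' spectral sequence for $K'$ degenerates at $E^2$,
and that in total degrees 4 and 3 the page $E^2$ consists of
$\CC\,z^r\dd z$ and $\CC\,z^r\dd b\wedge\dd c$, respectively. So $HC_4$ and
$HC_3$ are one-dimensional. A class $y$ of weight zero in $H_2$,
respectively $H_3$, represents a generator exactly when $\rho(y)\ne0$. By
Lemma~\ref{fund}, the classes $z^r(\dA\smallfrown[\partial_H^-])$ and
$z^r\dA$ have this property. Theorem~\ref{main} is proved. \qed

\section{Cyclic cohomology}\label{coh}

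\subsection{Background}
From now on $\lambda=q^{-2}$ and $\sigma=\sigma_\lambda$.

\subsubsection{Cochains}
Cochains are linear functionals on $C_n$. The operators $\bb$, $\ttt$ and
$\bb'$ act on them by transposition, where $\bb'$ is $\bb$ without its last
term. One has $\bb'\bb'=0$ and $(1-\ttt)\bb=\bb'(1-\ttt)$. A twisted cyclic
cocycle is a cochain $\xi$ with $\bb\xi=0$ and $\ttt\xi=\xi$.

\subsubsection{Normalisation of $\dA$}
As in \cite[Section 2.2.4]{hk2}, we represent $\dA$ by the following cycle,
where bars stand for tensor products:
\begin{equation}\label{cycle}
\begin{split}
 &d\,|\,\bigl(a|b|c-a|c|b-q\,b|a|c+q\,c|a|b+q^2\,b|c|a-q^2\,c|b|a\bigr)\\
 &+c\,|\,\bigl(b|a|d-q^{-1}a|b|d-b|d|a+a|d|b+q\,d|b|a-d|a|b\\
 &\qquad\quad-(q-q^{-1})\,b|c|b\bigr).
\end{split}
\end{equation}

\subsection{Results}

\subsubsection{A Hochschild cocycle}
Let $D_1,D_2,D_3$ be the commuting derivations of $\A[a^{-1}]$ that
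multiply the basis monomial $b^jc^ka^m$ by $m$, $j-k$ and $k$,
respectively. The first two preserve $\A$. Let $\int$ be the coefficient
of $bc$ in this basis. If $|y|=m=-|x|$, then
$\sigma(y)x=(\lambda\theta)^m(xy)$. Hence
$$
 \int xy=\int\sigma(y)x,\qquad
 \int D_1(x)=\int D_2(x)=0,\qquad\int D_3(x)=\int x .
$$
By the first identity and the Leibniz rule,
$$
 \Phi(x_0,x_1,x_2,x_3)=\sum_{s\in S_3}\mathrm{sgn}(s)
 \int x_0\,D_{s(1)}(x_1)\,D_{s(2)}(x_2)\,D_{s(3)}(x_3)
$$
is a twisted Hochschild cocycle. For $x_0=1$ we may move $D_{s(1)}$ in
front of the whole product, since the second derivatives cancel in the
alternating sum. This gives $\Phi(1,\cdot,\cdot,\cdot)=\chi$, where
$$
 \chi(x_0,x_1,x_2)=\int x_0\bigl(D_1(x_1)D_2(x_2)-D_2(x_1)D_1(x_2)\bigr).
$$
The equation $(\bb\Phi)(1,x_0,x_1,x_2,x_3)=0$ now reads
\begin{equation}\label{defect}
 (1-\ttt)\Phi=\bb'\chi .
\end{equation}

On basis monomials, $\Phi$ is $\int x_0x_1x_2x_3$ times the determinant of
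the eigenvalues of $D_1,D_2,D_3$ on $x_1,x_2,x_3$. So each of the first six
terms of \eqref{cycle} contributes $\int da\,bc=1$. The other terms
contribute 0: after substituting $d=a^{-1}+qa^{-1}bc$, either the
determinant vanishes or the product is a scalar multiple of $b^2c^2$. Thus
$\Phi(\dA)=6$.

\subsubsection{Making it cyclic}
Define $h:\A\rightarrow\CC$ by $h(z^n)=(-q)^{n-1}/(q^{2n-2}-1)$ for
$n\ge0$, $n\ne1$, and by zero on all other monomials $b^jc^ka^m$ and
$d^mb^jc^k$. Put
$$
 \psi(x_0,x_1)=h(x_0D_2(x_1))-\tfrac12\int x_0D_1D_2(x_1).
$$

\begin{lemma}\label{prim}
On $\A$ we have $\ttt\psi=\psi$ and $2\bb\psi=\chi$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{hcomm}
 h(xy-\sigma(y)x)=\int x\,D_1(y)\qquad(x,y\in\A).
\end{equation}
For $g\in R$ we have $h((1-\lambda\theta)g)=\int g-\ell(g)$, where
$\ell(b^jc^k)=\delta_{jk}(-q)^{j-1}$, and $\ell$ vanishes on the ideal
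$(da)$. Both sides of \eqref{hcomm} vanish for homogeneous $x,y$ unless
$|y|=m=-|x|$. Suppose this holds with $m\ge0$. Then $g=xy$ is divisible by
$d^ma^m=\prod_{i=0}^{m-1}\theta^{-i}(da)$, so $\theta^i(g)\in(da)$ for
$0\le i<m$. Therefore
$$
 h(xy-\sigma(y)x)=\sum_{i=0}^{m-1}
 h\bigl((1-\lambda\theta)(\lambda\theta)^ig\bigr)=m\int g .
$$
The case $m<0$ follows by exchanging $x$ and $y$, since
$xy-\sigma(y)x=-\lambda^m(yx-\sigma(x)y)$.

Write $\psi=\psi_0-\frac12\psi_1$, with $\psi_0(x_0,x_1)=h(x_0D_2(x_1))$
and $\psi_1(x_0,x_1)=\int x_0D_1D_2(x_1)$. Using \eqref{hcomm}, $hD_2=0$
and the Leibniz rule, we get $\ttt\psi_0=\psi_0-\psi_1$,
$\ttt\psi_1=-\psi_1$ and
\begin{align*}
 (\bb\psi_0)(x_0,x_1,x_2)&=-\int x_0D_2(x_1)D_1(x_2),\\
 (\bb\psi_1)(x_0,x_1,x_2)&=
 -\int x_0\bigl(D_1(x_1)D_2(x_2)+D_2(x_1)D_1(x_2)\bigr).
\end{align*}
Both claims follow.
\end{proof}

Now put $u(x_0,x_1,x_2)=\psi(x_0x_1,x_2)$ and define on $\A$
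\begin{equation}\label{xi}
 \xi=\tfrac16\bigl(\Phi+\bb(1-\ttt)u\bigr).
\end{equation}
Then $\bb\xi=0$ and $\xi(\dA)=\frac16\Phi(\dA)=1$. As $\ttt\psi=\psi$, we
have $\bb\psi=(1+\ttt+\ttt^2)u$ and $\bb'\psi=(1+\ttt^2)u$. So
\eqref{defect} and Lemma~\ref{prim} give
$$
 6(1-\ttt)\xi=\bb'\bigl(2(1+\ttt+\ttt^2)+(1-\ttt)^2\bigr)u
 =3\bb'(1+\ttt^2)u=3\bb'\bb'\psi=0 .
$$
Theorem~\ref{second} is proved. \qed

\subsubsection{Comparison with the earlier formula}\label{printed}
By Lemma~\ref{fund}, every twisted Hochschild 3-cocycle with value 1 on
$\dA$ is cohomologous to $\xi$. The cochain proposed in Theorem~1.2 of the
arXiv text of \cite{hk2} is a sum $\varphi+\eta$. In the notation used
there, $\varphi(1,a,db,c)=0$ because $\partial_F^+(c)=0$, whereas
$$
 \eta(1,a,db,c)=2\int_{[bc]}(-a)(-db)(-c/2)=-1 .
$$
Both summands vanish on $(c,1,a,db)$ because $\partial_H^+(1)=0$. Hence
$\varphi+\eta$ is not twisted cyclic. This has no bearing on
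Theorem~\ref{main}.

\end{document}
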